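# A short proof that Ricci flows which terminate in cones are gradient shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kotschwar proved that a complete Ricci flow which has quadratic curvature decay on an end, and converges there to a cone at its final time, is a gradient shrinking soliton. We give a short proof of this theorem and of its local version. We write down the soliton potential in advance. Its soliton tensor satisfies a closed linear system, and a single polynomial Carleman weight shows that this tensor vanishes.

## 1. Introduction

Let $(\Sigma,g_\Sigma)$ be a closed connected Riemannian manifold of dimension $n-1$. Put $\mathcal C_a=(a,\infty)\times\Sigma$ and $\hat g=dr^2+r^2g_\Sigma$.

**Theorem** (Kotschwar [K1, Theorems 1.1 and 1.2]). *Let $g(t)$, $t\in[-1,0)$, be a smooth Ricci flow on a connected manifold $M$. Suppose that an open subset of $M$ is identified by a diffeomorphism with $\mathcal C_a$, $a>0$, and that on this subset*
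$$|\mathrm{Rm}|\le Kr^{-2},\qquad g(t)\to\hat g\ \text{ locally smoothly as }t\nearrow0 .$$
*Assume that either* (i) *every $g(t)$ is complete, or* (ii) *$M=\mathcal C_a$. Then there is $f\in C^\infty(M)$ such that $g=g(-1)$ satisfies*
$$\mathrm{Rc}+\nabla^2f=\tfrac12g\ \text{ on }M,\qquad \nabla f=\tfrac r2\partial_r\ \text{ on }\mathcal C_a .$$
*The maps defined by $\partial_t\Phi_t=-t^{-1}\nabla f\circ\Phi_t$ and $\Phi_{-1}=\mathrm{Id}$ exist for $t\in[-1,0)$, and*
$$g(t)=-t\,\Phi_t^*g .$$
*In case* (i) *they are diffeomorphisms of $M$. In case* (ii)*, $\Phi_t(r,y)=(r/\sqrt{-t},y)$. Finally, $-t\,f\circ\Phi_t\to r^2/4$ locally smoothly on $\mathcal C_a$ as $t\nearrow0$.*

No curvature bound is assumed outside $\mathcal C_a$. The factor $-t$ in the last assertion is missing from the statement of [K1, Theorem 1.1]. It appears in the proof there, and the Gaussian soliton shows that it is needed.

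### Previous work

The only earlier proof I know is that of [K1]. It extends the method of Kotschwar–Wang [KW], which builds on Escauriaza–Seregin–Šverák [ESS].

That proof compares the flow with its parabolic rescalings through a prolonged PDE–ODE system. One pair of Carleman estimates gives Gaussian decay. A second pair, with a different weight, gives vanishing for a short time. An iteration with modified background metrics then covers the whole time interval. A further application of backward uniqueness shows that the soliton is gradient, and analytic continuation extends it to $M$.

### What is new

The theorem is Kotschwar's. The contribution here is the proof, which has two main simplifications.

1. **One linear equation.** With $\tau=-t$, set
$$h_0=\frac{r^2}4+\int_0^\tau sR(\cdot,s)\,ds,\qquad T=\nabla^2h_0+\tau\,\mathrm{Rc}-\tfrac12 g .$$
Then $T=0$ at $\tau=0$, and $(\partial_\tau+\Delta_L)T=\nabla^2\operatorname{tr}T$. Proving $T=0$ gives the gradient soliton equation directly. This removes the comparison of two flows, the prolongation by curvature, and the separate proof that the soliton is gradient.

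2. **One polynomial weight.** We use $\phi=(1-\tau/b)^k\,\psi(\alpha-\psi)$, where $\psi\sim r$. Its positive superlevel sets are compact, so no preliminary decay estimate is needed. Every geometric error term is absorbed by taking $k$ large. The time $b<1$ is arbitrary, so there is no iteration.

Several ideas are borrowed.

- Coupling a parabolic inequality to an ODE inequality is the method of [K2].
- The ODE for $\operatorname{tr}T$ below is analogous to the one for the Bianchi one-form in [K4].
- The formula for $h_0$ is derived in [K1, §6] after the soliton has been found. We take it as the definition.
- Wu and Zhang [WZ] showed, with a different weight, that one Carleman inequality suffices for scalar equations in a half-space. Cutting off along level sets also appears in [ESS, WZ].
- Section 5 is a first-order version of the continuation argument of Nomizu [N] and [K1, §§7–8].

### Results used

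We use the basic evolution equations and soliton identities in [CLN], and the following three general theorems.

**(A) Shi's local estimates** ([S]; see [C+, Chapter 14]). Suppose a Ricci flow on $U\times[0,t_1]$, with $t_1\le\ell^2$, satisfies $|\mathrm{Rm}|\le\ell^{-2}$, and $B_{g(0)}(x,\ell)$ has compact closure in $U$. Then $|\nabla^j\mathrm{Rm}|(x,t)\le C(n,j)\,\ell^{-2}t^{-j/2}$.

**(B) Analyticity** (Bando's theorem, in the local form [K3, Theorem 1.1]). Every non-initial time slice of a smooth Ricci flow, complete or not, is a real-analytic Riemannian manifold.

**(C) Completeness** ([Z, Theorem 1.3]). If the metric of a gradient Ricci soliton is complete, then so is the vector field $\nabla f$.

## 2. The geometry of the end

From now on we write $g(\tau)$ for the metric at time $t=-\tau$. Thus
$$\partial_\tau g=2\,\mathrm{Rc},\qquad \partial_\tau\,d\mu=R\,d\mu .$$
By the convergence hypothesis and the equation, $g$ extends smoothly to $\mathcal C_a\times[0,1]$ with $g(0)=\hat g$. By the curvature bound, the metrics $g(\tau)$ are uniformly equivalent to $\hat g$ there.

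Fix $b\in(0,1)$. Let $E=\{r\ge r_0\}$, where $r_0>\max(a,4)$ is large. The estimates in this section hold on $E\times[0,b]$.

Apply (A), starting at $t=-1$, with $\ell$ a small fixed multiple of $r(x)$. This gives the first of the bounds
$$|\nabla^j\mathrm{Rm}|\le C_jr^{-2},\qquad|\hat\nabla^j(g-\hat g)|\le C_jr^{-2}\qquad(j\ge0).\tag{1}$$
The second follows by induction on $j$. Indeed, $\nabla-\hat\nabla=g^{-1}*\hat\nabla g$, so the first bound and the inductive hypothesis give
$$|\partial_\tau\hat\nabla^j(g-\hat g)|=2|\hat\nabla^j\mathrm{Rc}|\le C_jr^{-2}\big(1+|\hat\nabla^j(g-\hat g)|\big),$$
and Gronwall's inequality applies. In particular, $\nabla-\hat\nabla$, $\mathrm{Rc}$ and $R$ are $O(r^{-2})$, together with all their $\hat\nabla$-derivatives.

Let $\psi=r-\sqrt r$, so that $r/2\le\psi\le r$ on $E$. On the cone,
$$\hat\nabla^2\psi=\psi''\,dr^2+\frac{\psi'}r(\hat g-dr^2)\ge\tfrac14r^{-3/2}\hat g ,$$
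while $\nabla^2\psi-\hat\nabla^2\psi=O(r^{-2})$. After increasing $r_0$, we therefore have
$$C^{-1}\le|\nabla\psi|\le C,\qquad 0<\nabla^2\psi\le C\psi^{-1}g,\qquad|\nabla^3\psi|\le C.\tag{2}$$

For a time-dependent covariant tensor $u$, set
$$(D_\tau u)(e_1,\dots,e_m)=(\partial_\tau u)(e_1,\dots,e_m)-\sum_iu(e_1,\dots,\mathrm{Rc}(e_i),\dots,e_m).$$
This derivative is compatible with the metric, and $[D_\tau,\nabla]u=\mathrm{Rc}*\nabla u+\nabla\mathrm{Rc}*u$. We write $P=D_\tau+\Delta$.

## 3. Backward uniqueness

**Proposition 1.** *Let $u,v$ be smooth tensor fields on $E\times[0,b]$ which vanish at $\tau=0$. Suppose that $u,\nabla u,v$ are bounded and that, for some constant $L$,*
$$|Pu|\le L\big(|u|+|\nabla u|+|v|\big),\qquad|D_\tau v|\le L\big(|u|+|\nabla u|+|\nabla^2u|+|v|\big).\tag{3}$$
*Then for every $b'<b$ there is $\rho\ge r_0$ such that $u=0$ on $\mathcal C_\rho\times[0,b']$.*

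The proof uses an integer $k\ge2$ and a real number $\alpha\ge1$. Constants $C$ may depend on the flow, $b$, $L$ and the ranks of the tensors, but **never on $k$ or $\alpha$**.

### The weight

Put $\psi_0=\psi(r_0)\ge2$, and define
$$\sigma=(1-\tau/b)^k,\qquad\phi=\sigma\psi(\alpha-\psi),\qquad\Omega=\{\phi\ge\alpha\psi_0\}\subset E\times[0,b].$$
On $\Omega$ we have $\psi_0<\psi<\alpha$ and $\tau<b$. So $\Omega$ is compact, misses $\{r=r_0\}$ and $\{\tau=b\}$, and has volume at most $C\alpha^n$.

Let $\kappa=k/(b-\tau)\ge k$. Then $\partial_\tau\phi=-\kappa\phi$. Set
$$Q=|\nabla\phi|^2-\partial_\tau\phi=|\nabla\phi|^2+\kappa\phi .$$
We claim that on $\Omega$,
$$|\nabla\phi|+|\nabla^2\phi|\le C\alpha,\qquad k\alpha\le\kappa\phi\le Q\le Ck\alpha^2,\tag{4}$$
$$\nabla^2\phi\ge-Cg,\qquad|\nabla\Delta\phi|\le C\sqrt Q,\tag{5}$$
$$-\partial_\tau Q+2\langle\nabla\phi,\nabla Q\rangle\ge(k-C)\,Q.\tag{6}$$

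To check this, put $p=\sigma(\alpha-2\psi)$. Then $|p|\le\alpha$, $p\ge-2\psi$, and
$$\nabla\phi=p\nabla\psi,\qquad\nabla^2\phi=p\nabla^2\psi-2\sigma\,d\psi\otimes d\psi .$$
By (2), these formulas give the first inequalities in (4) and (5). The rest of (4) follows from $\phi\ge\alpha$ and
$$\kappa\phi=\tfrac kb(1-\tau/b)^{k-1}\psi(\alpha-\psi)\le k\alpha^2/b .$$
Differentiating once more gives $|\nabla^3\phi|\le C(1+|p|)\le C(1+|\nabla\phi|)$, which completes (5). Finally, the left side of (6) equals
$$4\kappa|\nabla\phi|^2+\frac{k-1}{b-\tau}\,\kappa\phi+(4\nabla^2\phi+2\,\mathrm{Rc})(\nabla\phi,\nabla\phi),$$
so (6) follows from (5).

### The estimate

Integrals are taken over $E\times[0,b]$ with respect to $d\mu\,d\tau$. Write $\|\cdot\|$ for the $L^2$ norm, and put $\|u\|_\phi=\|e^\phi u\|$.

**Lemma 2.** *There is $k_0$ with the following property. If $k\ge k_0$ and $\alpha\ge1$, and $u,v$ are smooth tensor fields which are supported in $\Omega$ and vanish at $\tau=0$, then*
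$$\sqrt k\,\big(\|u\|_\phi+\|\nabla u\|_\phi\big)+\alpha^{-1}\|\nabla^2u\|_\phi\le C\|Pu\|_\phi,\tag{7}$$
$$k\alpha\,\|v\|_\phi\le2\|D_\tau v\|_\phi.\tag{8}$$

The gain of $k\alpha$ in (8) will compensate for the loss of $\alpha$ on second derivatives in (7).

*Proof.* The hypotheses ensure that no boundary terms arise in the integrations by parts below.

Put $w=e^\phi u$ and $I=\iint(|\nabla w|^2+Q|w|^2)$. We have $e^\phi Pu=Sw+Aw$, where
$$Sw=\Delta w+Qw,\qquad Aw=D_\tau w-2\nabla_{\nabla\phi}w-(\Delta\phi)w .$$
We split $2\iint\langle Sw,Aw\rangle$ into three terms and integrate each by parts:
$$2\iint\langle\Delta w,D_\tau w\rangle=\iint\Big(R|\nabla w|^2+2\langle\nabla w,[D_\tau,\nabla]w\rangle\Big),$$
$$\begin{aligned}-2\iint\langle\Delta w,\,2\nabla_{\nabla\phi}w+(\Delta\phi)w\rangle=\iint\Big(&4\nabla_i\nabla_j\phi\,\langle\nabla_iw,\nabla_jw\rangle+2\nabla_i\Delta\phi\,\langle\nabla_iw,w\rangle\\&+4\nabla_j\phi\,\langle\nabla_iw,[\nabla_i,\nabla_j]w\rangle\Big),\end{aligned}$$
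$$2\iint\langle Qw,Aw\rangle=\iint\Big(-\partial_\tau Q+2\langle\nabla\phi,\nabla Q\rangle-RQ\Big)|w|^2 .$$
The first two are at least $-CI$, by (1), (5) and the inequalities $Q\ge1$, $Q\ge|\nabla\phi|^2$. The third is at least $(k-C)\iint Q|w|^2$, by (6). Hence
$$\|Pu\|_\phi^2\ge J-CI,\qquad\text{where }\ J=\|Sw\|^2+k\iint Q|w|^2 .$$
Since $\|\nabla w\|^2=\iint Q|w|^2-\iint\langle Sw,w\rangle$ and $Q\ge k$, we also have
$$kI\le2k\iint Q|w|^2+\tfrac12\|Sw\|^2+\tfrac12k^2\|w\|^2\le3J .$$
For large $k$ it follows that $\|Pu\|_\phi^2\ge J/2$, and so
$$\|Sw\|^2+kI\le8\|Pu\|^2_\phi.\tag{9}$$
This proves the first part of (7), because $e^\phi(|u|+|\nabla u|)\le|\nabla w|+2\sqrt Q\,|w|$.

For the second derivatives, the integrated Bochner formula and (1) give $\|\nabla^2w\|^2\le\|\Delta w\|^2+CI$. Since $\Delta w=Sw-Qw$ and $Q\le Ck\alpha^2$, we obtain
$$\|\nabla^2w\|^2\le2\|Sw\|^2+Ck\alpha^2I .$$
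Also, by (4),
$$e^\phi|\nabla^2u|\le|\nabla^2w|+C\alpha\big(|\nabla w|+\sqrt Q\,|w|\big).$$
Together with (9), these two inequalities complete the proof of (7).

For (8), integrate $\partial_\tau(e^{2\phi}|v|^2\,d\mu)$ to obtain
$$\iint(2\kappa\phi-R)\,e^{2\phi}|v|^2=2\iint e^{2\phi}\langle v,D_\tau v\rangle .$$
For large $k$, (4) gives $2\kappa\phi-R\ge k\alpha$. Now apply the Cauchy–Schwarz inequality. ∎

### Proof of Proposition 1

Choose a smooth $\eta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
$$\chi=\eta(\phi-\alpha\psi_0),\qquad\bar u=\chi u,\qquad\bar v=\chi v .$$
Lemma 2 applies to $\bar u$ and $\bar v$.

These fields satisfy (3) up to error terms in which $u$, $\nabla u$ or $v$ is multiplied by $\partial_\tau\chi$, $\nabla\chi$ or $\nabla^2\chi$. By (4), the errors are $O(k\alpha^2)$. They are supported in $\Omega\cap\{\phi\le\alpha\psi_0+1\}$, so their $\|\cdot\|_\phi$-norms are at most
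$$B=C'k\,\alpha^{2+n/2}e^{\alpha\psi_0},$$
with $C'$ independent of $k$ and $\alpha$.

Let $N=\|P\bar u\|_\phi$. By (8), the second inequality in (3), and (7),
$$k\alpha\|\bar v\|_\phi\le C\big(\alpha N+\|\bar v\|_\phi+B\big).$$
For large $k$ this gives $\|\bar v\|_\phi\le C(N/k+B)$. The first inequality in (3) and (7) then give
$$N\le Ck^{-1/2}N+C\|\bar v\|_\phi+B\le Ck^{-1/2}N+CB .$$
Fix $k$ so large that the first term on the right can be absorbed. Then $\|\bar u\|_\phi\le CN\le CB$ for every $\alpha\ge1$.

Let $Z$ be a compact subset of $\{\sigma\psi>\psi_0\}$. As $\alpha\to\infty$, we have $\phi/\alpha\to\sigma\psi$ uniformly on $Z$. So there is $\delta>0$ such that, for all large $\alpha$, we have $\phi\ge\alpha(\psi_0+\delta)$ and $\chi=1$ on $Z$. Therefore
$$\|u\|_{L^2(Z)}\le CC'k\,\alpha^{2+n/2}e^{-\delta\alpha}\longrightarrow0 .$$
Thus $u=0$ on $\{\sigma\psi>\psi_0\}$. This set contains $\mathcal C_\rho\times[0,b']$ when $\rho$ is large. ∎

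## 4. The soliton equation near infinity

For a function $h(x,\tau)$, define
$$T[h]=\nabla^2h+\tau\,\mathrm{Rc}-\tfrac12g .$$
Let $\Delta_L=\Delta+\mathrm{Rm}\,*$ be the Lichnerowicz Laplacian. It commutes with the trace and annihilates $g$. In backward time, two standard identities of the Ricci flow [CLN, Chapter 2] read
$$(\partial_\tau+\Delta_L)\mathrm{Rc}=0,\qquad(\partial_\tau+\Delta_L)\nabla^2h=\nabla^2(\partial_\tau h+\Delta h).$$
The first shows that $\partial_\tau+\Delta_L$ annihilates $\tau\,\mathrm{Rc}-\frac12g$. Since $\operatorname{tr}T[h]=\Delta h+\tau R-\frac n2$, the second gives
$$(\partial_\tau+\Delta_L)T[h]=\nabla^2\big(\operatorname{tr}T[h]+\partial_\tau h-\tau R\big).\tag{10}$$

**Proposition 3.** *Let $h_0=r^2/4+\int_0^\tau sR(\cdot,s)\,ds$ on $\mathcal C_a\times[0,1]$. For every $b'\in(0,1)$ there is $\rho$ such that $T[h_0]=0$ on $\mathcal C_\rho\times[0,b']$.*

*Proof.* Choose $b\in(b',1)$, and write $T=T[h_0]$ and $\theta=\operatorname{tr}T$. Since $\hat\nabla^2(r^2/4)=\hat g/2$,
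$$T=(\nabla^2-\hat\nabla^2)\frac{r^2}4+\frac{\hat g-g}2+\nabla^2\!\int_0^\tau sR\,ds+\tau\,\mathrm{Rc}.$$
So $T=0$ at $\tau=0$. By (1), $T$ and its spatial derivatives are bounded on $E\times[0,b]$.

Equation (10) becomes
$$(\partial_\tau+\Delta_L)T=\nabla^2\theta.\tag{11}$$
Taking the trace, the terms $\Delta\theta$ cancel and leave $g^{ij}\partial_\tau T_{ij}=0$. Equivalently,
$$\partial_\tau\theta=-2\langle\mathrm{Rc},T\rangle.\tag{12}$$
Put $u=T$ and $v=\nabla^2\theta$. By (11) and (12),
$$Pu=v+\mathrm{Rm}*u,\qquad D_\tau v=-2\nabla^2\langle\mathrm{Rc},u\rangle+\nabla\mathrm{Rc}*\nabla u+\mathrm{Rc}*v .$$
By (1), these equations imply (3), and Proposition 1 applies. ∎

## 5. Extension to $M$

We use two elementary facts. The first is a uniqueness statement.

**(U)** On a connected Riemannian manifold, a function with zero Hessian which vanishes on a nonempty open set vanishes identically.

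The second is Hamilton's pair of soliton identities. If $T[h]=0$ on a connected set at a time $\tau>0$, then $h/\tau$ is a soliton potential, so
$$\tau\nabla R=2\,\mathrm{Rc}(\nabla h),\qquad h=\tau^2R+|\nabla h|^2+\text{const}.\tag{13}$$

**Lemma 4.** *There is a smooth function $h$ on $M\times(0,1)$ with $T[h]=0$ such that, for each $b\in(0,1)$, we have $h=h_0$ on $\mathcal C_\rho\times(0,b)$ for some $\rho$.*

*Proof.* Fix $0<\tau<b<1$. By Proposition 3, choose $\rho=\rho(b)\ge r_0$ such that $T[h_0]=0$ on $\mathcal C_\rho\times[0,b]$. We first work with the single metric $g(\tau)$, which is analytic by (B).

*Continuation to the universal cover.* Solutions of $T[h]=0$ correspond to parallel sections $(h,dh,1)$ of the analytic connection
$$(z,\xi,c)\longmapsto\big(dz-\xi,\ \nabla\xi-c(\tfrac12g-\tau\,\mathrm{Rc}),\ dc\big)$$
on $\mathbb R\oplus T^*M\oplus\mathbb R$.

A parallel section defined near any point $x$ of an analytic coordinate ball extends uniquely to the whole ball. Indeed, parallel transport along straight segments from $x$ defines an analytic section. Its covariant derivative is analytic and vanishes near $x$, so it vanishes on the ball.

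Germs of solutions therefore continue along every path. Let $\pi:\tilde M\to M$ be the universal cover. By the monodromy theorem, there is a solution $\tilde h$ on $\tilde M$ which agrees with $h_0\circ\pi$ on a nonempty open subset of $\pi^{-1}(\mathcal C_\rho)$. We claim that $\tilde h\circ\gamma=\tilde h$ for every deck transformation $\gamma$. Note that $\tilde h\circ\gamma-\tilde h$ has zero Hessian.

*Descent in case* (ii). Here $\pi^{-1}(\mathcal C_\rho)$ is connected, so $\tilde h=h_0\circ\pi$ on all of it by (U). A second application of (U) proves the claim.

*Descent in case* (i). By (13), it suffices to show that $\nabla\tilde h$ is invariant under $\gamma$. Suppose it is not. Then $Y=\nabla(\tilde h\circ\gamma-\tilde h)$ is a nonzero parallel vector field. Its integral curves are complete geodesics, and $|\mathrm{Rm}|$ is constant along them because $Y$ is Killing.

Given $x\in\mathcal C_\rho$, project such a curve to a geodesic through $x$. Orient it so that the derivative of $\psi$ at $x$ is nonnegative. By (2), $\psi$ is strictly convex and has bounded gradient. Hence the geodesic stays in $\mathcal C_\rho$ for all positive times, and $r\to\infty$ along it. Curvature decay forces $\mathrm{Rm}(x)=0$. So $\mathcal C_\rho$ is flat, and by analyticity and completeness $M=\mathbb R^n/\Gamma$.

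The conical end gives $\operatorname{vol}B(x,s)\ge cs^n$ for some $c>0$ and all large $s$. On the other hand, given $m$ distinct elements of $\Gamma$, the corresponding translates of a Dirichlet domain show that
$$m\operatorname{vol}B(x,s)\le\omega_n(s+\text{const})^n ,$$
where $\omega_n$ is the volume of the Euclidean unit ball. Thus $m\le\omega_n/c$, and $\Gamma$ is finite. It fixes the barycenter of an orbit and acts freely, so it is trivial. This contradicts $Y\ne0$ and proves the claim.

In both cases $\tilde h$ descends to a function $h(\cdot,\tau)$ on $M$. By (U), this function equals $h_0(\cdot,\tau)$ on $\mathcal C_\rho$ and does not depend on the choices made.

*Smoothness in $\tau$.* For $\tau\in(0,b)$, the section $(h,dh,1)$ is obtained from the value of $(h_0,dh_0,1)$ at a fixed point of $\mathcal C_\rho$ by parallel transport. This is a linear ODE whose coefficients and initial data are smooth in $\tau$. Locally the paths can be chosen to depend smoothly on their endpoint. Hence $h$ is jointly smooth. ∎

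## 6. Proof of the theorem

Let $h$ be as in Lemma 4. By (10), the function $\partial_\tau h-\tau R$ has zero Hessian. It vanishes far out on the end, so (U) gives
$$\partial_\tau h=\tau R\qquad\text{on }M\times(0,1).$$
Integrating in $\tau$ extends $h$ smoothly to $M\times(0,1]$ and to $\mathcal C_a\times[0,1]$. The equation $T[h]=0$ persists by continuity. In particular, $f=h(\cdot,1)$ satisfies $\mathrm{Rc}+\nabla^2f=\frac12g$ at $\tau=1$.

On $\mathcal C_a$, the difference $h-h_0$ is independent of $\tau$ and vanishes for large $r$. Its $\hat g$-Hessian is zero, because $T[h]=T[h_0]=0$ at $\tau=0$. By (U), $h=h_0$ on $\mathcal C_a\times[0,1]$.

Let $X=\operatorname{grad}_{g(\tau)}h$. By (13),
$$\partial_\tau X=\tau\nabla R-2\,\mathrm{Rc}(X)=0 .$$
Evaluating at $\tau=1$ gives $X=\operatorname{grad}_{g(1)}f$ on $M$. Evaluating at $\tau=0$ gives $X=\frac r2\partial_r$ on $\mathcal C_a$.

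Let $\Psi_s$ be the flow of $X$. In case (i) it is a one-parameter group of diffeomorphisms, by (C). In case (ii) it is given for $s\ge0$ by $\Psi_s(r,y)=(e^{s/2}r,y)$. In both cases $\Phi_t=\Psi_{-\log\tau}$ solves the equation for $\Phi_t$ in the theorem.

The equation $T[h]=0$ says that $\mathcal L_Xg+\tau\partial_\tau g-g=0$. Hence
$$\frac d{ds}\Big(e^{-s}\,\Psi_s^*\,g(e^s\tau)\Big)=0\qquad(0\le s\le-\log\tau).$$
Comparing the endpoints gives $g(\tau)=\tau\,\Phi_t^*g(1)$. This is the asserted self-similarity, written in backward time.

Finally, (13) gives $f=R_{g(1)}+|X|^2_{g(1)}+c$ for a constant $c$. Since $\Phi_t$ preserves $X$, self-similarity yields
$$\tau f\circ\Phi_t=\tau^2R_{g(\tau)}+|X|^2_{g(\tau)}+c\tau .$$
As $\tau\searrow0$, the right side converges locally smoothly on $\mathcal C_a$ to $|X|^2_{\hat g}=r^2/4$. ∎
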